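\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\sm}{\setminus}

\title{Locally Planar Graphs are Acyclically 7-List-Colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper colouring is \emph{acyclic} if every cycle receives at least three colours. In 2002, Borodin, Fon-Der-Flaass, Kostochka, Raspaud, and Sopena showed that lists of size seven suffice to colour planar graphs acyclically. In 2024, Postle, Smith-Roberge, and Vicenzo showed that lists of size nine suffice for embedded graphs whose edge-width is at least linear in the genus. We prove that lists of size seven suffice once the edge-width is at least logarithmic in the genus. The list size matches the best bound known in the plane, and the order of the edge-width is optimal.
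\end{abstract}

\section{Introduction}

A \emph{$k$-list assignment} $L$ gives each vertex $v$ of a graph a set $L(v)$ of at least $k$ colours. An \emph{$L$-colouring} is a proper colouring $\phi$ with $\phi(v)\in L(v)$ for all $v$. It is \emph{acyclic} if no cycle is \emph{bicoloured}, that is, coloured with only two colours. A graph is \emph{acyclically $k$-list-colourable} if every $k$-list assignment admits an acyclic colouring.

Acyclic colouring goes back to Gr\"unbaum \cite{Gr}, who asked whether five colours suffice for planar graphs. Borodin \cite{Bo} proved that they do, and five are sometimes needed. For lists, the best result we know of is the following.

\begin{thm}[Borodin et al.\ \cite{BFKRS}]\label{thm:planar}
Planar graphs are acyclically $7$-list-colourable.
\end{thm}

The \emph{edge-width} of a graph embedded in a surface is the minimum length of a non-contractible cycle, and is infinite if there is none. Throughout, genus means Euler genus. Graphs whose edge-width is large in terms of the genus are called \emph{locally planar}. They are $5$-colourable \cite{Th} and even $5$-list-colourable \cite{DKM}, and Postle and Thomas \cite{PT} showed that logarithmic edge-width is enough for this.

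Mohar \cite{Mo} proved that locally planar graphs are acyclically $8$-colourable, and Kawarabayashi and Mohar \cite{KM} lowered this to $7$. The first bound for lists is due to Postle, Smith-Roberge, and Vicenzo \cite{PSV}, who proved that lists of size nine suffice at edge-width $516(g-2)$ in genus $g$. They conjectured that nine can be lowered, raising seven as a possibility, and that logarithmic edge-width suffices. Our main result makes both improvements.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that every graph embedded in a surface of genus $g$ with edge-width at least $C\log(g+2)$ is acyclically $7$-list-colourable.
\end{thm}

This proves Conjecture 1.3 of \cite{PSV}, and Conjecture 1.4 of \cite{PSV} for every list size $k\ge7$. It contains the $7$-colour theorem of \cite{KM}. It also contains Theorem \ref{thm:planar}, which our proof does not use. Table \ref{tab} shows the resulting bounds.

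\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Acyclic colouring & Acyclic list colouring\\ \hline
Planar & $=5$ \cite{Bo} & $\le 7$ \cite{BFKRS}\\ \hline
Locally planar & $\le7$ \cite{KM} & $\le9$ \cite{PSV}; \ $\mathbf{\le7}$ \textbf{(Theorem \ref{thm:main})}\\ \hline
\end{tabular}
\caption{Numbers of colours for planar and locally planar graphs.}\label{tab}
\end{table}

The logarithm cannot be improved. By Erd\H{o}s \cite{Er}, there are graphs of girth at least $\rho$ and chromatic number at least $8$ with $2^{O(\rho)}$ edges, and these embed in surfaces of genus $2^{O(\rho)}$. We make no attempt to optimize $C$, which is large.

We do not determine the optimal list size, which is $5$, $6$, or $7$. The strongest possible answer is the following, which contains the planar conjecture of \cite{BFKRS}.

\begin{conj}
Locally planar graphs are acyclically $5$-list-colourable.
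\end{conj}

We have neither proved nor disproved this. Even replacing $7$ by $6$ in Theorem \ref{thm:main} would improve Theorem \ref{thm:planar}.

\medskip
\noindent\textbf{Outline of Paper.} Section \ref{sec:overview} describes the method and states a stronger theorem suited to induction. Section \ref{sec:proof} proves it, with the topological tools in Subsection \ref{sub:top}, the reducible configurations in Subsection \ref{sub:red}, and the discharging in Subsection \ref{sub:dis}.

\section{Proof Overview}\label{sec:overview}

Two obstacles to adapting the planar proof are identified in \cite{PSV}. The first is that adding edges can decrease the edge-width. We adopt the remedy of \cite{PSV}: added edges have length two, and only force their ends to have different colours. The second is that two bicoloured paths with disjoint colours may pass each other along a handle, so the planar arguments about such paths fail. With nine colours one can do without those arguments. With seven we need a replacement.

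Our replacement is to demand more from the induction. Certain vertices of degree four are declared \emph{special}. They are coloured last, and each must still have \emph{two} usable colours at its turn. A reduction may cut a vertex down to four edges and declare it special, and then use the resulting choice to restore the missing edges.

Carrying a set of degree-four vertices through the induction is an idea of Dvo\v{r}\'ak, Kabela, and Kaiser \cite{DKK}, who used it to show that planar graphs have two-colouring number at most eight. Our $(a,b)$-notation and the outline of our discharging rules also follow their paper. The two-colour requirement and the reductions that exploit it are new. The passage from a linear isoperimetric inequality to logarithmic edge-width follows Postle and Thomas \cite{PT}.

\begin{definition}
An \emph{instance} $(G,H,Q)$ consists of a simple graph $G$ embedded in a surface, a set $H\subseteq E(G)$ of \emph{hard} edges, and an independent set $Q$ of \emph{special} vertices. Each special vertex has degree four, its edges are hard, and any two of its neighbours that are consecutive around it are adjacent. The other edges are \emph{soft} and the other vertices are \emph{ordinary}. Hard edges have length one and soft edges have length two. The \emph{width} is the minimum length of a non-contractible cycle.
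\end{definition}

\begin{definition}
An $L$-colouring of $G$ is \emph{valid} if no cycle of hard edges is bicoloured. Given an $L$-colouring of $G-Q$, consider the following game. In each round an opponent names an uncoloured special vertex $z$, we offer two colours of $L(z)$, and the opponent gives $z$ one of them. The colouring of $G-Q$ is \emph{robust} if we have a strategy that always ends in a valid colouring of $G$.
\end{definition}

\begin{thm}\label{thm:tech}
There is an absolute constant $C$ with the following property. If $(G,H,Q)$ is an instance of width at least $C\log(g+2)$ in a surface of genus at most $g$, and $L$ is a $7$-list assignment, then $G-Q$ has a robust $L$-colouring.
\end{thm}

Theorem \ref{thm:main} is the case $H=E(G)$ and $Q=\emptyset$.

\section{Proof of Theorem \ref{thm:tech}}\label{sec:proof}

Let $C$ be sufficiently large and put $\rho=C\log(g+2)$. Suppose the theorem fails, and fix for the rest of the paper a counterexample minimizing $2|V(G)\sm Q|+|Q|$. We may assume all lists have size exactly seven. Then $G$ is connected and has at least four vertices. Replacing the faces by discs, one for each boundary walk, increases neither the genus nor the set of non-contractible cycles. We therefore assume that the embedding is cellular.

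Below we construct a spanning supergraph $T^\circ$ of $G$. Let $B_r$ be the ball of radius $r$ in $T^\circ$ about a fixed vertex, where distance counts edges. The three subsections prove the following.

\begin{lemma}\label{lem:mu}
There are absolute constants $K$ and $R$, and non-negative weights $\mu$ on $V(G)$, such that
\begin{enumerate}
\item[(i)] $\mu(V(G))\le 6g$,
\item[(ii)] $|B_r|\le K\mu(B_{r+R})$ for all $r\ge0$, and
\item[(iii)] $\mu(B_{r-8})\le 6|B_r\sm B_{r-8}|$ for $8\le r\le\rho/13$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
By (i) and (ii), $|V(G)|\le 6Kg$. Put $D=R+8$. For $D\le r\le\rho/13$, (ii) and (iii) give $|B_{r-D}|\le 6K(|B_r|-|B_{r-D}|)$. Hence
\[
\Bigl(1+\frac1{6K}\Bigr)^{\lfloor \rho/(13D)\rfloor}\le |V(G)|\le 6Kg,
\]
which is false when $C$ is large.
\end{proof}

\subsection{Topological Lemmas}\label{sub:top}

We extend $G$ to a triangulation $T$ in three steps.
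\begin{enumerate}
\item Whenever a corner $azb$ at a special vertex $z$ lies in a face that is not a triangle, add a copy of the edge $ab$ cutting off that corner.
\item Triangulate each face of length $4$ to $7$ by diagonals.
\item In each face of length at least $8$, add a \emph{dummy} vertex joined to every corner.
\end{enumerate}
Let $T^\circ$ be $T$ without its dummies. The new edges are only for bookkeeping. They may be loops or parallel edges, which count as cycles of length one or two. From now on degrees, neighbours, and faces refer to $T$ unless we say otherwise. Special vertices have gained no edges.

\begin{lemma}\label{lem:ew}
Every non-contractible cycle of $T^\circ$ has at least $\rho/6$ edges.
\end{lemma}
\begin{proof}
An edge added in step 1 is homotopic to a path of two hard edges, and a diagonal is homotopic to a walk along at most three edges of its face. So each edge of $T^\circ$ is homotopic to a walk of length at most six in $G$. A non-contractible closed walk contains a non-contractible cycle.
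\end{proof}

An \emph{$(a,b)$-vertex} is an ordinary vertex of $G$ with $b$ edges to special vertices and $a$ other edge-ends. Since $Q$ is independent, $b\le a$. If $y$ is adjacent to a special vertex $z$, the \emph{partner} of $y$ at $z$ is the neighbour of $z$ opposite to $y$.

Let $S$ be a non-empty set of ordinary vertices, and let $Q_S$ be the set of special vertices with a neighbour in $S$. Put $U=S\cup Q_S$. We call $S$ \emph{clean} if every cycle of length at most three in $T[U]$ bounds a face. An edge from $s\in S$ to a vertex outside $U$ is an \emph{outer edge}, and that vertex is an \emph{outer neighbour} of $s$. Outer neighbours are not special.

For every set $S$ that we reduce, each $s\in S$ has at most four outer edges, and each $z\in Q_S$ has one, two consecutive, or four neighbours in $S$. The \emph{reduced instance} is obtained from $G$ as follows.
\begin{itemize}
\item Delete $Q_S$, and delete all edges at $S$ except the hard outer edges.
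\item If $s\in S$ has at most three hard outer edges, delete $s$ and join their other ends pairwise.
\item If $s\in S$ has four hard outer edges, declare $s$ special and join its consecutive neighbours.
\item If $z\in Q_S$ has just one neighbour $y$ in $S$, join the two neighbours of $z$ other than $y$ and its partner.
\end{itemize}
Here \emph{joining} two vertices means adding a soft edge unless they are already adjacent.

\begin{lemma}\label{lem:reduced}
The reduced instance has a robust colouring.
\end{lemma}
\begin{proof}
Each new edge runs alongside a hard path of length two through a vertex of $U$. The edges arising from one vertex of $U$ can be drawn without crossings close to its star, and different stars meet only outside $U$. So we obtain an instance in the same surface. Replacing each new edge by its hard path preserves length and homotopy, so the width is at least $\rho$. The minimality of $G$ applies.
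\end{proof}

\subsection{Reducible Configurations}\label{sub:red}

Given $S$, fix a robust colouring $\phi$ of the reduced instance, and give each dummy its own colour belonging to no list. For $s\in S$, let $X(s)$ be the set of colours of its outer neighbours. Call $s$ \emph{narrow} if it is special in the reduced instance and $|X(s)|\le3$, and \emph{wide} otherwise.

We define the \emph{options} of $s$ as follows. For a wide vertex they are the colours of $L(s)\sm X(s)$, so there are at least three. For a narrow vertex we act as the opponent in the game of the reduced instance. When we come to colour $s$ we name it, and its options are the two colours offered. A wide vertex that is special in the reduced instance has four differently coloured neighbours there, and so lies on no bicoloured cycle. We name it too, answer arbitrarily, and then disregard the answer.

A \emph{bad path} is either a bicoloured cycle of hard edges inside $U$, or a bicoloured path of hard edges with at least two internal vertices, all in $U$, and with its ends (possibly equal) outside $U$.

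\begin{lemma}\label{lem:extend}
It is impossible to colour $T[S]$ properly from the options, and then to play the game on $Q_S$, so that the colouring always stays proper and has no bad path.
\end{lemma}
\begin{proof}
Suppose we can. On $Q\sm Q_S$, continue the strategy of the reduced instance. Consider a bicoloured cycle of hard edges in the final colouring. As there is no bad path, each of its vertices in $U$ lies between two vertices outside $U$ of the same colour. The reduced instance makes this impossible for the deleted vertices of $S$ and for the vertices of $Q_S$. So the cycle lies in the reduced instance, which has no such cycle. Hence $G-Q$ has a robust colouring, a contradiction.
\end{proof}

We say that $z\in Q_S$ is \emph{tied at} $y\in S$ if $y$ has the same colour as its partner at $z$. If $z$ is not tied anywhere, its four neighbours have different colours. We can then offer any two of its remaining colours, and $z$ lies on no bad path. An edge $ss'$ of $T[S]$ \emph{clashes} if $\phi(s)\in X(s')$ and $\phi(s')\in X(s)$. A bad path whose only internal vertices are $s,s'\in S$ requires $ss'$ to clash.

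\begin{lemma}\label{lem:51}
There is no $(5,1)$-vertex $y$ with $\{y\}$ clean.
\end{lemma}
\begin{proof}
Let $z$ be its special neighbour, with neighbours $y,a,d,c$ in order. For this lemma only, we just delete $z$ and join $a$ to $c$. By minimality the result has a robust colouring $\phi$. Let $X$ be the set of colours on the five other neighbours of $y$.

If $|X|=5$, recolour $y$ with a colour outside $X\cup\{\phi(d)\}$. The colouring remains robust, because $y$ has no special neighbour left and lies on no bicoloured cycle. So we may assume that $\phi(y)\ne\phi(d)$ or $|X|\le4$. In the first case $z$ has four differently coloured neighbours, and any two remaining colours can be offered. Otherwise offer two colours outside $X\cup\{\phi(y)\}$. A bicoloured cycle through $z$ would use $dzy$ and could not continue from $y$. Thus $G-Q$ has a robust colouring, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
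There is no clean set $S$ consisting of an $(a,b)$-vertex $y$ and $j\ge0$ of its neighbours, where these neighbours are $(5,0)$-vertices, no two are consecutive around $y$, and
\[
a-j\le4,\qquad 2j+b\le5.
\]
\end{lemma}
\begin{proof}
Call the vertices of $U\sm\{y\}$ \emph{leaves}; as $S$ is clean, $T[U]$ is a star. For $v\in S\sm\{y\}$, the two faces at $yv$ supply two common outer neighbours of $y$ and $v$. If $y$ or $v$ is narrow, these two are adjacent in the reduced instance. So for $\{s,s'\}=\{y,v\}$,
\begin{equation}\label{eq:private}
|X(s)\sm X(s')|\le2,\quad\text{and}\quad |X(s)\sm X(s')|\le1\ \text{ if $s$ is narrow.}
\end{equation}

The leaves put weight on colours. A leaf $z\in Q_S$ puts weight $1$ on the colour of the partner of $y$ at $z$. A leaf $v\in S$ puts weight on each colour of $X(v)\sm X(y)$, namely $1$ if $v$ is wide and $2$ if $v$ is narrow. The total is at most $2j+b\le5$. So we can give $y$ an option $\beta$ of weight at most $1$ if $y$ is wide, and at most $2$ if $y$ is narrow.

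Call a leaf \emph{active} if it put weight on $\beta$. An inactive leaf has no neighbour coloured $\beta$ besides $y$, so its edge to $y$ lies on no bad path. Colour it properly, or offer it any two proper colours. It now suffices to give the active leaves distinct colours outside $X(y)\cup\{\beta\}$, since then no bad path can use an edge at $y$. Note that $\beta$ is not an option of an active leaf in $S$.

If $y$ is wide, there is at most one active leaf, and it is not narrow. If it is in $S$, it has a suitable option by \eqref{eq:private}. If it is special, it has at least $7-5=2$ suitable colours.

Suppose $y$ is narrow. An active narrow leaf is the only active leaf, and has a suitable option by \eqref{eq:private}. Otherwise there are at most two active leaves. Each wide one has two suitable options, and each special one has three suitable colours. So we can keep their colours distinct while offering two colours to each special one. This contradicts Lemma \ref{lem:extend}.
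\end{proof}

\begin{lemma}\label{lem:diamond}
There is no clean set $S=\{v,m,m',t\}$ such that $vmm'$ and $tmm'$ are the two faces at an edge $mm'$, the vertex $v$ is a $(5,0)$-vertex, $m$ and $m'$ are $(6,0)$-vertices, and $t$ is a $(6,0)$- or $(5,2)$-vertex.
\end{lemma}
\begin{proof}
As $S$ is clean, $v$ and $t$ are distinct and non-adjacent. Write $X,X',Y,Z$ for $X(m),X(m'),X(v),X(t)$. Each of $X,X'$ meets each of $Y,Z$. If $t$ is a $(5,2)$-vertex, discard the colours of its two partners from its options, so that no special vertex will be tied. Add colours belonging to no list to $X,X',Y,Z$, and discard options, as needed. We may then assume that $|X|=|X'|=|Y|=3$, that $m,m',v$ have option sets $A,A',V$ of size four, and that $t$ has an option set $O$ with $|O|=|Z|-1\in\{2,3\}$.

Call $(\alpha,\alpha',\gamma)\in A\times A'\times O$ \emph{admissible} if it colours the triangle $mm't$ properly with no clashing edge. To complete it without a bad path, it suffices to give $v$ a colour $\nu\in V\sm\{\alpha,\alpha'\}$ such that $\nu\notin X$ if $\alpha\in Y$, and $\nu\ne\gamma$ if $\alpha\in Y\cap Z$, and likewise for $\alpha'$ and $X'$. By Lemma \ref{lem:extend} this is never possible. Since $|X\sm Y|,|X'\sm Y|\le2$, every admissible triple satisfies one of the following, where $\sqcup$ denotes disjoint union:
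\begin{enumerate}
\item[(F1)] $\alpha\notin Y$, $\alpha'\in Y\cap Z$, and $V=(X'\sm Y)\sqcup\{\alpha,\gamma\}$;
\item[(F2)] $\alpha'\notin Y$, $\alpha\in Y\cap Z$, and $V=(X\sm Y)\sqcup\{\alpha',\gamma\}$;
\item[(F3)] $\alpha,\alpha'\in Y$, and $V\subseteq X\cup X'\cup\{\gamma\}$.
\end{enumerate}
Each step below has a mirror image, with $m$ and $m'$ exchanged.

\smallskip
\emph{Step 1. Let $\gamma\in O\sm X'$ and $\alpha\in A\sm(X'\cup Y\cup\{\gamma\})$, with $\alpha\notin Z$ or $\gamma\notin X$. Then $A'=(Y\sm X')\sqcup\{\alpha,\gamma\}$ and $V=(X'\sm Y)\sqcup\{\alpha,\gamma\}$.}

Every $\alpha'\in A'\sm\{\alpha,\gamma\}$ gives an admissible triple, which must satisfy (F1). The claim follows because $|Y\sm X'|\le2$.

\smallskip
\emph{Step 2. $O\not\subseteq X\cap X'$.}

Otherwise $|O|=2$, both $X$ and $X'$ lie in $O\cup Z$, and $|X\cup X'|\le4$. Choose distinct $\alpha\in A\sm Z$ and $\alpha'\in A'\sm Z$, and any $\gamma\in O$. The triple is admissible and satisfies neither (F1) nor (F2). It does not satisfy (F3), since $X\cup X'$ meets $Y$ and so cannot contain $V$.

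\smallskip
\emph{Step 3. If $\delta\in O\sm(X\cup X')$, then $A=X'\cup\{\delta\}$ and $A'=X\cup\{\delta\}$.}

Otherwise, by symmetry, there is $\alpha\in A\sm X'$ with $\alpha\ne\delta$. If $\alpha\in Y$, pick $\alpha'\in A'\sm(Y\cup\{\delta\})$. Then $(\alpha,\alpha',\delta)$ is admissible, and (F2) gives $\alpha'\notin X$. So, exchanging $m$ and $m'$ if necessary, we may assume $\alpha\notin Y$.

Step 1 gives $\alpha\in A'\cap V$, $\delta\notin Y$, and that $Y\sm X'$ is a $2$-subset of $A'$. Its mirror image, with $\alpha$ as the colour of $m'$, shows that $Y\sm X$ is a $2$-subset of $A$. Colour $m$ from $Y\sm(X\cup X')$, colour $m'$ with the other colour of $Y\sm X'$, and colour $t$ with $\delta$. This triple is admissible, but $\alpha\in V$ violates (F3).

\smallskip
\emph{Step 4.} Some colour of $O$ lies in exactly one of $X$ and $X'$. Indeed, otherwise Step 2 supplies a colour $\delta$ as in Step 3. That step shows that $\delta$ is unique and $X\cap X'=\emptyset$, so $O=\{\delta\}$, which is false. By symmetry, fix $\gamma\in (O\cap X)\sm X'$. We claim that each $\alpha\in A\sm Z$ satisfies one of
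\begin{enumerate}
\item[(a)] $\alpha\notin X'\cup Y$, $\gamma\in A'$, and $V=(X'\sm Y)\sqcup\{\alpha,\gamma\}$;
\item[(b)] $X'\cap Y=\{\alpha\}$, $A'\sm X\subseteq Y$, and $V=(X\sm Y)\sqcup(X'\sm Y)$.
\end{enumerate}
If $\alpha\notin X'\cup Y$, Step 1 gives (a). If $\alpha\in Y\sm X'$, any $\alpha'\in A'\sm(Y\cup\{\gamma\})$ gives an admissible triple satisfying none of (F1)--(F3). If $\alpha\in X'$, every $\alpha'\in A'\sm X$ gives an admissible triple. It cannot satisfy (F1) or (F2), so it satisfies (F3), and (b) follows.

Each of (a) and (b) determines $\alpha$. They cannot both occur, since $V\subseteq X\cup X'$ in (b) but not in (a). Hence $A\sm Z=\{\alpha\}$, which forces $|O|=3$. In case (a), colour $m,m'$ with $\alpha,\gamma$ and $t$ with a third colour of $O$. This triple is admissible and $\alpha,\gamma\notin Y$, a contradiction. So (b) holds, and as $\alpha\notin X$ it gives $X\cap X'=\emptyset$.

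A colour $\delta$ as in Step 3 would lie in $A\sm Z$ but not in $X'$. Hence $O\subseteq X\cup X'$. Since $|O\cap X|\le2$, the set $O$ meets $X'$, so the mirror image of the argument also applies. It gives $A\sm X'\subseteq Y$ and $A'\sm Z=X\cap Y=\{\alpha'\}$ for some $\alpha'$. Now $Y\sm(X\cup X')$ is a single colour, so $X'\subseteq A$ and $X\subseteq A'$. Thus $X'\sm\{\alpha\}$ and $X\sm\{\alpha'\}$ lie in $Z$. This leaves $O\subseteq\{\alpha,\alpha'\}$, a contradiction.
\end{proof}

The lemmas so far will show that no vertex ends with negative charge. The remaining three rule out large regions of charge zero.

\begin{lemma}\label{lem:triangle}
There is no clean set $S$ consisting of three $(5,2)$-vertices that form a face.
\end{lemma}
\begin{proof}
Each $y\in S$ has three outer edges; fix a set $A(y)$ of four options. As $S$ is clean, all partners lie outside $S$. Given an orientation of the triangle, let $y^+$ and $y^-$ be the successor and predecessor of $y$. Call $c\in A(y)$ \emph{permitted} if no partner of $y$ has colour $c$, or exactly one does and $c\notin X(y^+)$.

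It suffices to colour $S$ properly, with no clashing edge, using colours permitted for one orientation. To see this, note that a special vertex adjacent to both $y$ and $y^+$ is then not tied at $y$, because the partner of $y$ there is an outer neighbour of $y^+$. If $z$ is tied at $y$, offer two colours outside $X(y)\cup\{\phi(y),\phi(y^-)\}$, a set containing the colours of all neighbours of $z$. A bad path through $z$ uses $zy$. As no other special vertex is tied at $y$, it continues to $y^+$, and then needs another vertex coloured $\phi(y)$. No outer neighbour of $y^+$ has this colour, and neither does a special vertex tied at $y^+$. So there is no bad path.

Call $c\in A(y)$ \emph{forward} if $c\notin X(y^+)$ and $c$ is not the colour of both partners of $y$. Forward colours are permitted, and each $y$ has one. Indeed, if the other face at $yy^+$ contains a special vertex, then a partner of $y$ has its colour in $X(y^+)$, so every colour of $A(y)\sm X(y^+)$ is forward. Otherwise $X(y)$ meets $X(y^+)$, so $|A(y)\sm X(y^+)|\ge2$.

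Suppose that, for both orientations, every choice of forward colours is constant on $S$. A common forward colour lies in no $X(y)$, so it is the unique forward colour for both orientations. Then each $A(y)$ has two colours in $X(y^+)\cap X(y^-)$. So $X(y)$ contains two colours of $A(y^+)\cap X(y^-)$ and two of $A(y^-)$. These four are distinct, which is impossible.

We may thus choose forward colours that are not all equal. If they are distinct, we are done. Otherwise they are $f,f,e$ on $y_1$, $y_2=y_1^+$, and $y_3$. Colour $y_2$ with $f$ and $y_3$ with $e$. No edge can clash, since $f\notin X(y_1)\cup X(y_3)$ and $e\notin X(y_1)$. We are done unless $A(y_1)\sm\{e,f\}$ has no permitted colour. In that case $A(y_1)=\{e,f,\zeta,\zeta'\}$, where $\zeta,\zeta'\in X(y_2)$ are the colours of the partners of $y_1$.

Now colour $y_1$ with $e$ and $y_2$ with $f$ instead. These colours are permitted for both orientations, and again no edge can clash. If no colour of $A(y_3)\sm\{e,f\}$ is permitted for either orientation, then two of them lie in $X(y_1)\cap X(y_2)$. Together with $\zeta,\zeta'\notin X(y_1)$, this puts four colours in $X(y_2)$, a contradiction.
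\end{proof}

In the last two configurations all named vertices are distinct, and $T[S]$ has only the edges forced by the description.

A \emph{hexagon} consists of nineteen $(6,0)$-vertices arranged as a ball of radius two in the triangular lattice. Its \emph{core} is a vertex $b$ with its neighbours $s_1,\dots,s_6$ in order. Its \emph{ring} is the cycle $n_1q_1\dots n_6q_6$, where $n_i$ is adjacent to $s_i$, and $q_i$ is adjacent to $s_i$ and $s_{i+1}$ (indices modulo $6$).

For a \emph{ladder}, take paths $y_0\dots y_5$ and $t_0\dots t_5$ such that each $y_iy_{i+1}t_{i+1}t_i$ is the cycle around a special vertex, and $y_i,t_i$ are $(5,2)$-vertices for $1\le i\le4$. For $1\le i\le3$, the other faces at $y_iy_{i+1}$ and $t_it_{i+1}$ have third vertices $u_i$ and $v_i$, which are $(6,0)$-vertices. The ladder consists of the \emph{core} $y_2y_3t_3t_2$ and the \emph{ring} $y_1u_1u_2u_3y_4t_4v_3v_2v_1t_1$.

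In both cases, core vertices have no outer neighbours. A ring vertex is a \emph{corner} if it has three outer edges, and a \emph{side} if it has two. The corners are the $n_i$ in a hexagon, and $u_1,u_3,v_1,v_3$ in a ladder. Each corner $n$ lies between two sides and shares an outer neighbour with each. It has one core neighbour $s$, and the ring neighbours of $s$ are $n$ and these two sides.

We colour the six sides first, so that cyclically consecutive sides differ. Two available colours at each side suffice, since even cycles are $2$-list-colourable \cite{ERT}. A side $q$ then excludes at most one option of an adjacent corner $n$ through an equal colour or a clash: it excludes $\phi(q)$ if $\phi(q)\notin X(n)$, and otherwise the colour of $X(q)\sm X(n)$. Fix a set $N(n)$ of two remaining options.

We colour the core next and the corners last. For any set $F$ of colours with $N(n)\not\subseteq F$, we can make $n$ \emph{avoid} $F$, as follows. If $\phi(s)\in N(n)$, give $n$ the other colour of $N(n)$. Then $s$ is the only neighbour of $n$ coloured $\phi(s)$, so $ns$ lies on no bad path, and we call $n$ \emph{closed}. Otherwise colour $n$ from $N(n)\sm F$.

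The \emph{exits} of a core vertex are its ring neighbours other than a closed corner; they have different colours. Suppose no special vertex is tied. Then a bad path meeting the core either is a cycle in the core, or contains a path of at least two core vertices extended at both ends by exits. A bad path missing the core cannot use both ring edges at a corner.

\begin{lemma}\label{lem:hex}
$T$ contains no hexagon.
\end{lemma}
\begin{proof}
Give $b$ any colour $\beta$. Colour the sides so that $q_i$ has a colour outside
\[
X(q_i)\cup\bigl(X(n_i)\cap X(n_{i+1})\bigr)\cup\{\beta\},
\]
a set of at most five colours. This excludes bad paths that miss the core.

Choose $\kappa_i\in N(n_i)\sm\{\beta\}$. Forbid at $s_i$ the colours $\beta,\phi(q_{i-1}),\phi(q_i),\phi(q_{i+1})$, and also $\kappa_{i+1}$ if $i\ne1$. Colour the path $s_2\dots s_6$ greedily. Three colours remain at $s_1$. Choose one different from $\phi(s_2)$ and $\phi(s_6)$, and also from $\phi(s_3)$ if $\phi(s_2)=\phi(s_6)$. Then the cycle $s_1\dots s_6$ is not bicoloured. Make $n_2$ avoid $\{\phi(s_1)\}$, and for $i\ne2$ make $n_i$ avoid $\{\beta,\phi(s_{i-1})\}$.

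Only $s_2$ can have an exit coloured $\beta$, so no bad path passes through $b$. No exit of $s_i$ has colour $\phi(s_{i-1})$, so no bad path runs along $s_1\dots s_6$. This contradicts Lemma \ref{lem:extend}.
\end{proof}

\begin{lemma}\label{lem:ladder}
$T$ contains no ladder.
\end{lemma}
\begin{proof}
At $u_2$, $y_1$, and $t_1$, forbid respectively
\[
X(u_2)\cup\bigl(X(u_1)\cap X(u_3)\bigr),\qquad X(y_1)\cup X(u_1)\cup\{\phi(t_0)\},\qquad X(t_1)\cup X(y_1),
\]
and treat $v_2,y_4,t_4$ symmetrically. Each set has at most five colours, so we can colour the sides. A bad path missing the core cannot use $u_1y_1$, since $\phi(y_1)\notin X(u_1)$. It then cannot use $y_1t_1$, since $\phi(t_1)\notin X(y_1)$. The same holds at the other end, and the choices at $u_2$ and $v_2$ exclude the remaining possibilities.

Write the core as $c_1c_2c_3c_4$. Let $A_i$ consist of four colours of $L(c_i)$ not used on the two sides adjacent to $c_i$ or on the partner of $c_i$ in the ring. We will give the $c_i$ distinct colours from the $A_i$, so no special vertex will be tied. One of the two sides adjacent to $c_{i+1}$ is a neighbour or partner of $c_i$. Hence there is $A_i'\subset A_i$ of size three containing neither of their colours.

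If the $A_i'$ are not all equal, they have distinct representatives by Hall's theorem. Use these, and make the corner at $c_{i+1}$ avoid $\{\phi(c_i)\}$. Then no exit of $c_{i+1}$ has colour $\phi(c_i)$, so there is no bad path.

If all $A_i'$ equal $A'$, colour $c_1$ from $A_1\sm A'$. Colour $c_2,c_3,c_4$ with the three colours of $A'$ so that $\{\phi(c_2),\phi(c_4)\}\ne N(n)$, where $n$ is the corner at $c_1$. Make $n$ avoid this pair, and treat the other corners as before. No exit of $c_1$ has colour $\phi(c_2)$ or $\phi(c_4)$, and the edges $c_2c_3$ and $c_3c_4$ are handled as before. Both cases contradict Lemma \ref{lem:extend}.
\end{proof}

\subsection{Discharging}\label{sub:dis}

We discharge relative to a set $I$ of \emph{inner} vertices. A \emph{$5$-vertex} is an inner $(5,0)$-vertex, and a \emph{$6$-vertex} is an inner $(6,0)$-vertex. A vertex is \emph{big} unless it is a $5$-vertex, a $6$-vertex, or an inner special vertex. Every vertex $x$ starts with charge $\deg(x)-6$.

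\paragraph{Discharging Rules}
\begin{itemize}
\item[R1:] For each incident face, an inner special vertex takes $\frac14$ from each of the other two vertices of that face.
\item[R2:] For each incident face $vxy$, a $5$-vertex $v$ takes $\frac15$, shared equally by the big vertices among $x$ and $y$. If $x$ and $y$ are both $6$-vertices, it takes $\frac15$ from the third vertex of the other face at $xy$, provided that vertex is big.
\item[R3:] Each inner dummy sends $\frac1{20}$ along each of its edges.
\end{itemize}
Under R1 and R2, a vertex pays at most $\frac14$ through each of its corners. An inner dummy has degree $d\ge8$ and no special neighbour, so it ends with at least $d-6-\frac d5-\frac d{20}\ge0$.

Call a $(6,1)$-vertex \emph{tight} if its neighbours are $z,x_0,\dots,x_5$ in one of the two cyclic directions, where $z$ is special, $x_1$ is a $5$-vertex, $x_2,x_3,x_4$ are $6$-vertices, and the other face at $x_3x_4$ contains a $5$-vertex.

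\begin{lemma}\label{lem:charge}
Suppose that every cycle of length at most three in $T^\circ$, each of whose edges has an end in $I$, bounds a face. Then every inner vertex has non-negative final charge. An inner vertex of $G$ with final charge zero has no inner dummy neighbour, and is special, a $5$-vertex, a $6$-vertex, a $(5,2)$-vertex, or tight.
\end{lemma}
\begin{proof}
Every set of inner ordinary vertices is clean. By Lemmas \ref{lem:51} and \ref{lem:star}, each inner $(a,b)$-vertex has $a\ge5$ and $(a,b)\ne(5,1)$. By Lemma \ref{lem:star}, no inner $(5,0)$- or $(5,2)$-vertex is adjacent to a $5$-vertex. Hence, by the same lemma, each inner $(6,0)$- or $(6,1)$-vertex is adjacent to at most one $5$-vertex. We compute the charges before R3, which only helps vertices of $G$.

Special vertices and $6$-vertices end with $0$. Let $vxy$ be a face with a $5$-vertex $v$ and $6$-vertices $x,y$. The third vertex of the other face at $xy$ is not special or a $5$-vertex. By Lemma \ref{lem:diamond}, it is not a $6$-vertex or an inner $(5,2)$-vertex either. So it is big, and each $5$-vertex ends with $0$. Also, an inner $(5,2)$-vertex pays nothing under R2, and ends with at least $0$.

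A vertex of degree $d\ge8$ ends with at least $\frac34d-6$. This bound is positive if $d\ge9$. For $d=8$, a final charge of zero would require a $(4,4)$-vertex.

It remains to consider an inner $(7,0)$- or $(6,1)$-vertex $x$. Call a face at $x$ \emph{costly} if $x$ pays $\frac15$ through it, and \emph{free} if $x$ pays nothing through it. Each costly face contains a $6$-vertex $u$. The other face at $xu$ is then free, since otherwise $u$ would have two $5$-vertices among its neighbours.

Suppose $x$ is a $(7,0)$-vertex with $c$ costly and $f$ free faces. Then $c\le\min(2f,7-f)$, so $c-f\le2$. It pays $(7+c-f)/10\le\frac9{10}$, and ends with positive charge.

Suppose $x$ is a $(6,1)$-vertex with neighbours $z,x_0,\dots,x_5$, where $z$ is special. It has at least $\frac12$ after R1, and $x_0$ and $x_5$ are big. If no $x_i$ is a $5$-vertex, only the faces at $x_1x_2$, $x_2x_3$, and $x_3x_4$ can be costly, and no two consecutive ones are; so $x$ pays at most $\frac25$. If $x_2$ or $x_3$ is a $5$-vertex, $x$ pays only through the two faces containing it, again at most $\frac25$. Otherwise, by symmetry, $x_1$ is a $5$-vertex. Then $x$ pays $\frac1{10}$ at $x_0x_1$, at most $\frac15$ at each of $x_1x_2$ and $x_3x_4$, and nothing else. The total is at most $\frac12$, with equality only if $x$ is tight.
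\end{proof}

\begin{lemma}\label{lem:short}
Every cycle of length at most three in $T^\circ$ bounds a face of $T$.
\end{lemma}
\begin{proof}
Such a cycle is contractible by Lemma \ref{lem:ew}, so it bounds a disc. If the disc contains no vertex in its interior, it is a face. Suppose then that some cycle of $T$ of length $\ell\le3$ bounds a disc with a non-empty set $I$ of interior vertices, and choose the disc with the fewest faces. By this choice, Lemma \ref{lem:charge} applies to $I$.

Let $e$ count the ends, at boundary vertices, of edges inside the disc. By Euler's formula, the initial charges on $I$ sum to $2\ell-6-e$. Charge enters $I$ only through the $e+\ell$ boundary corners. So the final charges on $I$ sum to at most $(9\ell-24-3e)/4$. This is negative, because $e\ge2$ when $\ell=3$. This contradicts Lemma \ref{lem:charge}.
\end{proof}

From now on take $I=V(T)$, and let $\mu$ be the final charge. By Lemmas \ref{lem:charge} and \ref{lem:short}, $\mu\ge0$, and every set of ordinary vertices is clean.

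\begin{lemma}\label{lem:positive}
There is an absolute constant $R$ such that every vertex of $G$ is within distance $R$ in $T^\circ$ of a vertex of $G$ with $\mu>0$.
\end{lemma}
\begin{proof}
Suppose $\mu=0$ on the ball of radius $R$ about a vertex $o$. All vertices considered below are at bounded distance from $o$, and we take $R$ larger than this bound. They have no dummy neighbours and are of the types listed in Lemma \ref{lem:charge}. In particular, each one that pays under R2 is tight.

\smallskip
\emph{There is no $5$-vertex near $o$.} Otherwise there is a tight vertex $b$, with neighbours $z,x_0,\dots,x_5$ as in the definition. Let $v$ be the $5$-vertex across $x_3x_4$, and let the neighbours of $x_3$ be $b,x_2,p,p',v,x_4$ in order.

Suppose $p'$ is a $6$-vertex. Then $p$ pays for the face $vx_3p'$, so $p$ is tight. Its three consecutive $6$-vertices are $p',x_3,x_2$, and the next neighbour is a $5$-vertex. Together with $x_1$, this gives $x_2$ two neighbouring $5$-vertices, which is impossible. So $p'$ is big, and hence tight.

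Around $v$, each tight neighbour lies between a big vertex and a $6$-vertex. So the neighbours of $v$ are $x_4,x_3,p',p'',w$, with $p''$ tight and $w$ a $6$-vertex. The face $vx_4w$ is paid for by a tight vertex $b'$, and the neighbours of $x_4$ are $v,x_3,b,x_5,b',w$. Since $x_5$ is big, it plays the same role for $b'$ as for $b$. Thus, if $z'$ is the special neighbour of $b'$, the vertices $z,b,x_4,b',z'$ are consecutive around $x_5$.

This proves that the vertex in position $x_5$ of a tight vertex is a $(5,2)$-vertex. The last two neighbours of $x_5$ are $m$, the partner of $b$ at $z$, and $m'$, the partner of $b'$ at $z'$. Now $x_0$ is adjacent to $x_1$ and so is tight, and $m$ is in position $x_5$ for it. So $m$ is a $(5,2)$-vertex, and likewise so is $m'$. The face $x_5mm'$ contradicts Lemma \ref{lem:triangle}.

\smallskip
\emph{Near $o$, the triangulation is part of a plane tiling.} Regard the four faces at each special vertex as one unit square, and every other face of $T$ as a unit equilateral triangle. The total angle at a vertex is then $2\pi$ plus $\pi/3$ times its charge after R1. Near $o$ there are only special vertices, $6$-vertices, and $(5,2)$-vertices, so the metric is flat there.

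We claim that the exponential map at $o$ is injective on the Euclidean disc of radius $20$. If not, then at the first radius where injectivity fails, two geodesics from $o$ form a simple closed curve with at most two corners. It is contractible by Lemma \ref{lem:ew}, so it bounds a disc. By the Gauss--Bonnet theorem, the total curvature inside this disc is the sum of the two interior angles, which is positive. So the vertices inside have negative total charge after R1. Rules R2 and R3 move no charge across the curve, since no $5$-vertex or dummy is near it. This contradicts $\mu\ge0$.

\smallskip
\emph{The tiling contains a hexagon or a ladder.} If no square comes within Euclidean distance $4$ of $o$, there is a hexagon centred at $o$. Otherwise consider such a square. All corners of squares are $(5,2)$-vertices. The two squares at such a vertex are consecutive, since a single triangle between them would contradict Lemma \ref{lem:triangle}. So our square extends to a straight row of squares with triangles along both sides. By Lemma \ref{lem:triangle} again, the third vertices of these triangles are $6$-vertices. This gives a ladder. We have contradicted Lemma \ref{lem:hex} or Lemma \ref{lem:ladder}.
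\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mu}]
By Euler's formula the total charge is at most $6(g-2)$, which gives (i).

All charges are multiples of $\frac1{20}$, and $\mu(w)\ge\frac34\deg(w)-6$. So $\mu(w)\ge\deg(w)/160$ whenever $w\in V(G)$ and $\mu(w)>0$. Assign each vertex of $G$ to a nearest such $w$ in $T^\circ$. The other vertices on a shortest path to $w$ have $\mu=0$, and hence degree at most seven. By Lemma \ref{lem:positive}, at most $1+7^R\deg(w)$ vertices are assigned to $w$. This gives (ii), with $K=160(1+7^R)$.

For (iii), the fundamental cycles of a breadth-first tree in $T^\circ[B_r]$ have at most $2r+1<\rho/6$ edges. They are contractible by Lemma \ref{lem:ew}, so $T^\circ[B_r]$ lies in a disc and inherits a plane embedding (see \cite{MT}). Triangulate it by steps 2 and 3 of Subsection \ref{sub:top}, obtaining $T'$.

A face of $T^\circ[B_r]$ of length at most seven that meets $B_{r-5}$ is a face of $T^\circ$, and so is a triangle. Hence each vertex of $B_{r-5}$ has the same cyclic sequence of neighbours in $T'$ as in $T$, up to the names of the dummies. Apply R1--R3 in $T'$, taking the inner vertices to be $B_{r-5}$ and the dummies. Each $x\in B_{r-8}$ ends with exactly $\mu(x)$. Each dummy ends with at least $0$, and every other vertex $x$ ends with at least $\frac34\deg_{T'}(x)-6\ge-6$. The total charge in $T'$ is $-12$, and (iii) follows.
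\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} O. V. Borodin, On acyclic colorings of planar graphs, \emph{Discrete Math.} 25 (1979), 211--236.
\bibitem{BFKRS} O. V. Borodin, D. G. Fon-Der-Flaass, A. V. Kostochka, A. Raspaud, and \'E. Sopena, Acyclic list 7-coloring of planar graphs, \emph{J. Graph Theory} 40 (2002), 83--90.
\bibitem{DKM} M. DeVos, K. Kawarabayashi, and B. Mohar, Locally planar graphs are 5-choosable, \emph{J. Combin. Theory Ser. B} 98 (2008), 1215--1232.
\bibitem{DKK} Z. Dvo\v{r}\'ak, A. Kabela, and T. Kaiser, Planar graphs have two-coloring number at most 8, arXiv:1506.01412.
\bibitem{Er} P. Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.
\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin, and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.
\bibitem{Gr} B. Gr\"unbaum, Acyclic colorings of planar graphs, \emph{Israel J. Math.} 14 (1973), 390--408.
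\bibitem{KM} K. Kawarabayashi and B. Mohar, Star coloring and acyclic coloring of locally planar graphs, \emph{SIAM J. Discrete Math.} 24 (2010), 56--71.
\bibitem{Mo} B. Mohar, Acyclic colorings of locally planar graphs, \emph{European J. Combin.} 26 (2005), 491--503.
\bibitem{MT} B. Mohar and C. Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.
\bibitem{PSV} L. Postle, E. Smith-Roberge, and M. Vicenzo, Acyclic list colouring locally planar graphs, arXiv:2412.09410.
\bibitem{PT} L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, \emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 167--221.
\bibitem{Th} C. Thomassen, Five-coloring maps on surfaces, \emph{J. Combin. Theory Ser. B} 59 (1993), 89--105.
\end{thebibliography}

\end{document}
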